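\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title{Nagel--Schreckenberg Traffic Model: \\ Stopped Cars, Critical Window and Scaling Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Nagel--Schreckenberg traffic model with maximal speed $V\ge2$.
At each step every car accelerates, brakes to avoid the car ahead, and loses one unit of speed with probability $p$.
The stationary state is not explicit and the dynamics is not monotone.
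For every $p\in(0,1)$ we show that the fraction of stopped cars at low density $\rho$ is $\rho^{V-1+o(1)}$, as predicted by Gerwinski and Krug.
For small $p$ we show that the jamming transition at density $1/(V+1)$ is spread over a window of width $\sqrt p$, where the traffic rescales to the stationary polynuclear growth process.
This gives the scaling functions of the mean speed and of the density correlations, and the correlation length of order $p^{-1/2}$ seen in simulations.
We also obtain Tracy--Widom fluctuations for the first cars that leave a jam.
\end{abstract}

\section{Introduction}

Cars travel in the same direction on a one-lane road made of discrete sites.
Their speeds are integers between $0$ and $V$, and they are all updated at once.
A car first increases its speed by one, if it is below $V$.
It then brakes, if needed, so as not to reach the site occupied by the car ahead.
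With probability $p$ it \emph{dawdles}, that is, it loses one more unit of speed.
Finally it advances.

This model was introduced by Nagel and Schreckenberg~\cite{NS92} and has become the standard cellular automaton for highway traffic, see the review~\cite{CSS00}.
For $p=0$ it has a sharp jamming transition at density $\rho_c=1/(V+1)$.
For $V=1$ it is an exclusion process, whose stationary state~\cite{SSNI95} and fluctuations~\cite{Joh00} are known exactly.
For $V\ge2$ and $0<p<1$ the nature of the transition has been debated on the basis of simulations and approximations~\cite{LSU98,ESSS98,GK99,BEUS16,BHES17}.

Three predictions concern us here, and we know of no earlier proof of any of them.
Gerwinski and Krug~\cite{GK99} argued that the fraction of stopped cars vanishes as $\rho^{V-1}$ at low density $\rho$, and so has no threshold; see also~\cite[\S8.4]{CSS00}.
Eisenbl\"atter, Santen, Schadschneider and Schreckenberg~\cite{ESSS98} found numerically, for $V=2,3,5$, that noise rounds off the transition and leaves a correlation length of order $p^{-1/2}$.
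De Gier, Schadschneider, Schmidt and Sch\"utz~\cite{GSSS19} gave numerical evidence that the model is in the Kardar--Parisi--Zhang class.
We establish the first two exponents for every $V$, and one instance of the third prediction.

\paragraph{Informal description of results}

Dilute regime, $\rho\to0$ with $p$ fixed.
A car loses $k$ units of speed only at the back of a platoon of $k$ cars.
Up to factors $\rho^{o(1)}$, such platoons are as frequent as among independently placed cars.
In particular, large jams do not change the exponent.

Critical regime, $p\to0$ with $\rho-\rho_c$ of order $\sqrt p$.
The cars form a crystal of period $V+1$ with two kinds of defects, which are created in pairs and annihilate in pairs.
At a given time the defects form two independent Poisson processes, and they destroy the periodic order over distances of order $p^{-1/2}$.

\paragraph{The model}

Fix $V\ge2$ and $p\in(0,1)$, and write $\sigma^2=p(1-p)$.
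Car $i$ has position $x_i(t)\in\Z$ and speed $v_i(t)$, and it follows car $i-1$.
Its \emph{gap} is $g_i(t)=x_{i-1}(t)-x_i(t)-1$.
Given independent Bernoulli variables $\xi(i,t)$ with mean $p$, the evolution is
\begin{equation}
\label{eq:model}
\begin{cases}
v_i(t)=\bigl(\min\{v_i(t-1)+1,\,V,\,g_i(t-1)\}-\xi(i,t)\bigr)^+,\\
x_i(t)=x_i(t-1)+v_i(t).
\end{cases}
\end{equation}
On a ring with $N$ cars and $L$ sites we set $x_{i+N}=x_i-L$ and $\xi(i+N,t)=\xi(i,t)$.
The gaps and speeds then form a finite Markov chain.
A \emph{ring state} is any stationary law of this chain that is invariant under shifts of the labels.
An \emph{equilibrium at density $\rho$} is any weak limit of ring states as $N\to\infty$ and $N/L\to\rho$.

Equilibria exist by tightness.
They are shift invariant and stationary for the dynamics on $\Z$, and they satisfy $Eg_0\le1/\rho-1$.
We do not assume that they are unique, and all estimates below are uniform over equilibria.

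\paragraph{Dilute traffic}

The first result gives the mean speed.

\begin{prop}
\label{prop:speed}
For fixed $p$, as $\rho\to0$,
\[
Ev_0=V-p-p(1-p)\rho+o(\rho).
\]
\end{prop}

The next one gives the frequency of each speed.

\begin{theo}
\label{theo:stopped}
For fixed $p$, as $\rho\to0$,
\[
P(v_0=V-k)=\rho^{\,k-1+o(1)}\quad\text{for }k=1,\dots,V,
\]
and $P(g_0=0)=\rho^{\,V+o(1)}$.
\end{theo}

The case $k=V$ is the fraction of stopped cars.
The order parameter of~\cite{ESSS98} is $\rho P(g_0=0)$.

\paragraph{Scaling limits}

In the critical regime we let
\begin{equation}
\label{eq:window}
p\to0,\qquad \frac{1/\rho-1/\rho_c}{\sqrt p}\to\mu\in\R,
\end{equation}
and we denote by $\varphi=\frac12(\sqrt{\mu^2+4}-\mu)$ the positive solution of $1/\varphi-\varphi=\mu$.
The traffic is described by the \emph{delay} of each car with respect to the perfect crystal,
\[
h(i,t)=Vt-(V+1)i-x_i(t).
\]

The limit is an integer-valued function $\mathfrak h(y,t)$ of $y\in\R$ and $t\ge0$, with $\mathfrak h(0,0)=0$.
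At time zero it has unit up-steps and down-steps at the points of independent Poisson processes of intensities $1/\varphi$ and $\varphi$.
Up-steps stand still, down-steps move to the right at speed one, and steps disappear in pairs when they meet.
At each point of a space-time Poisson process of intensity one, an up-step is created with a down-step immediately to its right.
This is the stationary polynuclear growth process~\cite{PS04}, seen from a moving frame.

\begin{theo}
\label{theo:critical}
Under~\eqref{eq:window}, the mean speed is
\[
Ev_0=V-\varphi\sqrt p+o(\sqrt p),
\]
and $h(\lfloor y/\sqrt p\rfloor,\lfloor t/\sqrt p\rfloor)-h(0,0)$ converges to $\mathfrak h(y,t)$ in the sense of finite-dimensional distributions.
\end{theo}

The density correlation function is
\[
\Gamma(r)=\rho\,P(x_0-x_k=r\text{ for some }k)-\rho^2.
\]

\begin{theo}
\label{theo:correlation}
Let $\chi_j=2\pi j/(V+1)$.
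Under~\eqref{eq:window}, if $r\sqrt p\to y\in(0,\infty)$, then
\[
\Gamma(r)=\rho_c^2\sum_{j=1}^{V}e^{-\rho_cy\sqrt{\mu^2+4}\,(1-\cos\chi_j)}\cos\bigl(\chi_jr-\rho_cy\mu\sin\chi_j\bigr)+o(1).
\]
\end{theo}

So in the scaling limit the correlation length is
\[
\frac{V+1}{(1-\cos\chi_1)\sqrt{\mu^2+4}}\;p^{-1/2},
\]
which is largest at $\mu=0$.
The flux is $\rho Ev_0=V\rho_c-\rho_c^2(\varphi+V/\varphi)\sqrt p+o(\sqrt p)$, which is largest at $\varphi=\sqrt V$, that is, at a higher density.
A discrepancy between the transition density and the density of maximal flux was observed in~\cite{ESSS98}.

The last result is again for fixed $p$.

\begin{prop}
\label{prop:tw}
Start cars $1,2,\dots$ at rest at positions $x_i(0)=-i$, with an empty road ahead.
Let $n=\lfloor t^a\rfloor$ with $0<a<3/7$.
Then, as $t\to\infty$,
\[
\frac{(V-p)t-2\sigma\sqrt{nt}-x_n(t)}{\sigma\, t^{1/2}n^{-1/6}}
\]
converges in distribution to the GUE Tracy--Widom law.
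\end{prop}

We do not decide whether the flux is smooth at intermediate densities for fixed $p$.
Nor do we treat the decay of $\Gamma$, or the fluctuations in the bulk, when both $p$ and $\rho$ are fixed.

All the proofs rest on a family of coalescing paths that trace each delay back to its causes, constructed in \S\ref{sec:coupling}.

\section{Coupling with coalescing paths}
\label{sec:coupling}

For $V=1$ the delay is a last-passage time with independent weights~\cite{Joh00}.
For $V\ge2$ it is a last-passage time whose weights depend on the traffic itself.
In this section we bound this dependence in two ways, and recall the solvable models used for comparison.

Stationary systems are run for all $t\in\Z$.
On a ring we write $s=L/N-(V+1)$.
Constants $C,c$ may depend on $V$, and also on $p$ when $p$ is fixed.

\subsection{Backward paths}

The increments of the delay are
\begin{equation}
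\label{eq:increments}
\begin{aligned}
h(i,t)-h(i-1,t)&=g_i(t)-V,\\
d(i,t):=h(i,t)-h(i,t-1)&=V-v_i(t),\\
h(i,t)-h(i-1,t-1)&=g_i(t-1)-v_i(t).
\end{aligned}
\end{equation}
A \emph{path} is a sequence of sites of $\Z^2$ with \emph{vertical} steps $(0,1)$ and \emph{diagonal} steps $(1,1)$.
The delay does not decrease along paths.
We also note that
\begin{equation}
\label{eq:gap}
g_i(t)=g_i(t-1)-v_i(t)+v_{i-1}(t)\ge v_{i-1}(t).
\end{equation}

The speed deficit just before dawdling is
\[
b(i,t)=\max\{0,\ d(i,t-1)-1,\ V-g_i(t-1)\},
\]
and~\eqref{eq:model} says that $d=\min\{V,b+\xi\}$.
The \emph{lag} $\ell(i,t)=b(i,t)-(V-g_i(t-1))^+$ is the part of this deficit due to slow acceleration.
Then
\begin{equation}
\label{eq:lpp}
h(i,t)=\max\{h(i,t-1),h(i-1,t-1)\}+\omega(i,t),
\end{equation}
where $\omega=\ell+\xi\one\{b<V\}$ takes values in $\{0,\dots,V\}$.

The \emph{backward path} from $(i,t)$ goes to $(i-1,t-1)$ if $g_i(t-1)<V$, goes to $(i,t-1)$ otherwise, and continues by the same rule.
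So it always picks a maximizer in~\eqref{eq:lpp}.
Backward paths coalesce when they meet, and they cannot cross.
Let $K(z,\tau)$ be the number of diagonal steps among the first $\tau$ steps of the backward path from $z$.

Call a site \emph{marked} if $b>0$ and $\xi=1$ there.

\begin{lemma}
\label{lemma:lag}
In a stationary system, $\omega(i,t)=0$ implies $\ell(i,t+1)=0$.
If $\ell(i,t)>0$, then one of the sites $(i,t-1),\dots,(i,t-V)$ is marked.
\end{lemma}

\begin{proof}
Suppose $\ell(i,t+1)>0$, which means that $d(i,t)-1>(V-g_i(t))^+$.
Then $d(i,t)\ge2$.
If $\omega(i,t)=0$, then~\eqref{eq:lpp} forces $h(i,t)=h(i-1,t-1)$, that is, $v_i(t)=g_i(t-1)$.
By~\eqref{eq:gap},
\[
g_i(t)=v_{i-1}(t)\le v_{i-1}(t-1)+1\le g_i(t-1)+1=v_i(t)+1.
\]
Hence $V-g_i(t)\ge d(i,t)-1$, a contradiction.

So $\ell(i,t+1)>0$ implies $d(i,t)\ge2$, $b(i,t)>0$ and $\omega(i,t)>0$.
If $(i,t)$ is not marked, then $\xi(i,t)=0$, so $\ell(i,t)>0$ and $d(i,t-1)=d(i,t)+1$.
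Since $d\le V$, this can be repeated at most $V-2$ times before a marked site is found.
\end{proof}

\subsection{Passage times}

Let $G(z,z')$ be the maximum, over paths from $z$ to $z'$, of the sum of $\xi$ at the upper endpoints of the steps.
Define $S(z,z')$ in the same way, counting only vertical steps.
Both are $-\infty$ if there is no such path.
Since $d\ge\xi$, we always have
\begin{equation}
\label{eq:lower}
h(z')-h(z)\ge S(z,z').
\end{equation}
If $z$ lies on the backward path from $z'$, let the \emph{excess} $\mathcal E(z,z')$ be the difference between the two sides.
Otherwise let it be zero.

\begin{lemma}
\label{lemma:excess}
Let $z'=z+(k,t)$.
On $\Z$ or on a ring, and for any configuration at the time of $z$,
\[
P(\mathcal E(z,z')>y)\le\binom tk C^{k+1}e^{-cy},\qquad y\ge0.
\]
In particular, given $A$ there is $C$ such that $P(\mathcal E(z,z')>Cn\log T)\le T^{-A}$ whenever $k<n$, $t\le T$ and $T\ge2$.
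\end{lemma}

\begin{proof}
A path from $z$ to $z'$ consists of $k$ diagonal steps and at most $k+1$ vertical runs.
For each run, let $R$ be the number of its steps up to the $V$-th one with $\xi=0$, or its length if there is no such step.
For a fixed path these variables are independent, and each is dominated by a negative binomial variable.

Suppose this path is part of a backward path.
Each diagonal step increases $h$ by $\omega\le V$.
On a vertical step the gap is at least $V$, so $d(i,t)\le(d(i,t-1)-1)^++\xi(i,t)$.
Thus $(d-1)^+$ does not increase along a run, and it decreases at each step with $\xi=0$ until it vanishes.
So $d=\xi$ after the first $R$ steps of the run, and $\mathcal E\le Vk+V\sum R$.
The exponential Markov inequality and a union bound over paths finish the proof.
\end{proof}

On a ring the weights are periodic, but this does not affect upper bounds.
The argument is that of McDiarmid~\cite{McD81}.

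\begin{lemma}
\label{lemma:ring}
Fix finitely many pairs $(z,z')$ and numbers $y_{z,z'}$.
The probability that $S(z,z')>y_{z,z'}$ for some pair is no larger on a ring than on $\Z$.
The same holds for $G$.
\end{lemma}

\begin{proof}
Fix $t$ and condition on the weights at all other times.
A path collects at most one weight at time $t$.
So either the event is already decided, or it says that $\xi(i,t)=1$ for some $i$ in a certain set.
This becomes no less likely when the periodic row $\xi(\cdot,t)$ is replaced by a row of independent variables.
Replace the rows one by one.
\end{proof}

\subsection{Two stationary models}
\label{sub:stationary}

Geometric variables take values in $\{0,1,\dots\}$.
On $\Z$ we write $\xi=\min\{\hat\xi,1\}$, where the $\hat\xi(i,t)$ are independent and $P(\hat\xi\ge k)=p^k$.
Let $\hat G\ge G$ be the passage time for the weights $\hat\xi$.

The \emph{geometric model} has parameters $\alpha,\beta>0$ with $\alpha\beta=p(1+\alpha)(1+\beta)$.
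It is defined for $t\ge1$ by
\begin{equation}
\label{eq:geo}
F(i,t)=\max\{F(i,t-1),F(i-1,t-1)\}+\hat\xi(i,t).
\end{equation}
Its vertical and diagonal increments are geometric with means $\alpha$ and $\beta$.

The \emph{Bernoulli model} has a parameter $\lambda\in(0,1-p)$, and
\[
F(i,t)=\max\{F(i,t-1)+\xi(i,t),F(i-1,t-1)\}.
\]
Its vertical increments are Bernoulli with mean $p+\lambda$.
Its diagonal increments are geometric with mean $p(1-p-\lambda)/\lambda\le\sigma^2/\lambda$.

In both models, the increments along steps that end at time $0$ are taken independent, with these laws, and independent of the later weights.
We use the following \emph{Burke property}.
The increments along steps that end at any given time are again independent with the same laws, and so are the vertical increments in any given column.
See~\cite{BCS06} for the method and~\cite{CG18} for the Bernoulli case.

To check it, let $J$ and $I$ be the vertical and diagonal increments that leave $(i-1,t-2)$.
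The vertical and diagonal increments that arrive at $(i,t)$ are
\[
\bigl((J-I)^++\hat\xi,\ (I-J)^++\hat\xi\bigr)
\quad\text{or}\quad
\bigl(\max\{\xi,J-I\},\ (I+\xi-J)^+\bigr),
\]
according to the model.
In each case the pair has the same law as $(J,I)$, and one proceeds site by site.

It follows that the row increments $F(i,t)-F(i-1,t)$, $i\in\Z$, are independent copies of $I-J$.
Moreover, $F(z')-F(z)$ is at least $\hat G(z,z')$ in the geometric model, and at least $S(z,z')$ in the Bernoulli model.
Equality holds along the backward paths of $F$, which follow the maximizer and go vertically in case of a tie.

\section{Speed of dilute traffic}
\label{sec:dilute}

In this section $p$ is fixed.
We prove Proposition~\ref{prop:speed}, and a tail bound for backward paths which is needed for Theorem~\ref{theo:stopped}.
We work with a ring state, with $N$ large and $N/L$ close to a small $\rho$, so that $s\ge0.9/\rho$.
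The conclusions concern finitely many cars and times, so they pass to equilibria.

\subsection{Regular boxes}

Let $\theta<1$ and $\tau$ be powers of two with $n=\theta\tau\ge2$.
A \emph{box} of slope $\theta$ and height $\tau$ is a translate of $[0,n)\times[0,\tau)$ by an element of $n\Z\times\tau\Z$.
In the \emph{units of the box}, labels are divided by $n$, times are divided by $\tau$, and the delay is replaced by
\[
H(i,t)=\frac{h(i,t)-pt}{\sigma\sqrt{n\tau}}.
\]
Let $\gamma(y,u)=2\sqrt{yu}$ and fix a small $\eta>0$.
The box is \emph{regular} if, in its units, the following holds for all sites $z$ and $z'=z+(y,u)$ within distance $200$ of it, with $y,u\ge0$:
\begin{align}
\label{eq:regl}
H(z')-H(z)&\ge\gamma(y,u)-\eta,\\
\label{eq:regu}
H(z')-H(z)&\le\gamma(y,u)+\eta\quad\text{if $z$ is on the backward path from $z'$.}
\end{align}

\begin{lemma}
\label{lemma:regular}
Given $\eta$ there are $C,c$ such that, if $\theta\le c$ and $N\ge C$, then a box is regular with probability at least $1-C\tau^4e^{-cn}$.
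\end{lemma}

\begin{proof}
There are at most $C\tau^4$ pairs, so fix one, with $z'-z=(k,t)$ in the original units.
Let $\eta'$ be much smaller than $\eta^2$.
Errors of order $n=\sqrt\theta\sqrt{n\tau}$ are negligible, and we may assume that $n$ is large.

For the upper bound, use Lemma~\ref{lemma:ring} and the Bernoulli model with
\[
\lambda=\sigma\sqrt{(k+\eta'n)/(t+\eta'\tau)},
\]
which is of order $\sqrt\theta$.
The difference $F(z')-F(z)$ is a sum of $t$ independent vertical increments plus a sum of $k$ independent row increments.
Its mean is at most
\[
pt+\lambda t+\sigma^2k/\lambda\le pt+2\sigma\sqrt{(k+\eta'n)(t+\eta'\tau)}.
\]
By Chernoff's bound, each of the two sums exceeds its mean by $\eta'\sigma\sqrt{n\tau}$ with probability at most $e^{-cn}$.
Therefore
\begin{equation}
\label{eq:supper}
P\bigl(S(z,z')>pt+2\sigma\sqrt{kt}+\tfrac\eta2\sigma\sqrt{n\tau}\bigr)\le2e^{-cn}.
\end{equation}
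By Lemma~\ref{lemma:excess}, the excess is larger than $\frac\eta2\sigma\sqrt{n\tau}$ with probability at most $(C/\theta)^{Cn}e^{-cn/\sqrt\theta}\le e^{-n}$.
This gives~\eqref{eq:regu}.

For the lower bound we use~\eqref{eq:lower} and the fact that row increments of $h$ are at least $-V$.
If $k\le\eta'n$ or $t\le\eta'\tau$, then $\gamma\le\eta/2$, and it is enough to apply Hoeffding's inequality to a vertical path.

Otherwise fix a large $k_0$, and concatenate $m=\lfloor k/k_0\rfloor$ displacements $(k_0,t_0)$, where $t_0=\lfloor t/m\rfloor$.
Their passage times $S_1,\dots,S_m$ are independent, and
\[
h(z')-h(z)\ge S_1+\dots+S_m-Vk_0.
\]
As $\theta\to0$ we have $t_0\to\infty$.
Then $U=(S_1-pt_0)/(\sigma\sqrt{t_0})$ converges in law to the Brownian last-passage time across $k_0+1$ lines~\cite{GW91}.
This has the law of the top eigenvalue of a GUE matrix of that size~\cite{Bar01}, so it is $(2+o(1))\sqrt{k_0}$ in probability as $k_0\to\infty$.
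Comparing with a fixed path shows that $U$ has a uniformly sub-Gaussian lower tail.
Hence $E\min\{U,2\sqrt{k_0}\}\ge(2-\eta')\sqrt{k_0}$ for $k_0$ large and $\theta$ small.
Chernoff's bound now gives~\eqref{eq:regl} outside probability $e^{-cm}$.
\end{proof}

\subsection{Mean speed}
\label{sub:mean}

Let $\theta_0$ be the power of two in $[4\rho^2,8\rho^2)$.
On a ring,
\begin{equation}
\label{eq:slope}
h(i+k,t)-h(i,t)=sk+O(L)
\end{equation}
uniformly in $i,k,t$.
Call a box \emph{steep} if $K(z,\tau)>\theta\tau$ for some $z$ in it.

\begin{lemma}
\label{lemma:top}
If $\theta\ge\theta_0$, $\eta\le1/2$, and $\tau$ is large enough depending on the ring, then a regular box is not steep.
\end{lemma}

\begin{proof}
Otherwise some backward path has a piece with displacement $(1,u)$, where $u\le1$, in the units of the box.
By~\eqref{eq:regu}, the increment of $H$ along this piece is at most $2+\eta$.
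By~\eqref{eq:regl} with $y=0$ and by~\eqref{eq:slope}, it is at least $s\sqrt\theta/\sigma-\eta-o(1)$.
This is impossible, because $s\sqrt\theta/\sigma\ge3.6$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:speed}]
Take $z$ in a box of slope $\theta_0$ and let $\tau\to\infty$.
The box is regular with probability tending to one.
On this event, Lemma~\ref{lemma:top}, \eqref{eq:regu} and~\eqref{eq:slope} give
\[
h(z)-h(z-(0,\tau))\le p\tau+\max_{k\ge0}\{2\sigma\sqrt{k\tau}-sk\}+2\eta\rho\tau+O(L).
\]
The maximum over real $k$ is $\sigma^2\tau/s$, attained at $k=\sigma^2\tau/s^2\le\theta_0\tau$.
Using~\eqref{eq:regl} with the integer part of this $k$ gives a matching lower bound.
The left side lies in $[0,V\tau]$ and has mean $(V-Ev_0)\tau$.
So $|V-Ev_0-p-\sigma^2/s|\le2\eta\rho$, and $\eta$ can be taken arbitrarily small as $\rho\to0$.
\end{proof}

\subsection{Steep paths are rare}

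Lemma~\ref{lemma:top} controls backward paths only on scales that grow with the ring.
A small error at each scale could still add up to a jam on the microscopic scale.
The next result rules this out.

\begin{prop}
\label{prop:steep}
Fix $\varepsilon\in(0,1)$ and $A>0$, and let $T$ be the power of two in $[\rho^{-2-\varepsilon},2\rho^{-2-\varepsilon})$.
For $\rho$ small enough,
\[
P\bigl(K(z,T)>\rho^{2-\varepsilon}T\bigr)\le\rho^A.
\]
\end{prop}

The proof is a stopping argument of the kind used by John and Nirenberg~\cite{JN61} and by Caffarelli and Peral~\cite{CP98}.

Fix a power of two $\tau_*>T$, large enough for Lemma~\ref{lemma:top} to apply to all slopes in $[\theta_0,\rho]$.
Let
\[
M(z)=\max\{K(z,\tau)/\tau:\ \tau=T,2T,4T,\dots,\tau_*\}.
\]
Fix a slope $\theta\in[\theta_0,\rho]$ and consider the boxes of this slope with heights $T,2T,\dots,\tau_*$.
Any two of them are nested or disjoint.
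Call a site $z$ \emph{bad} if $M(z)>64\theta$ although all these boxes that contain $z$ are regular.
A bad site lies in a maximal steep box, whose height is less than $\tau_*$ by Lemma~\ref{lemma:top}.

\begin{lemma}
\label{lemma:bad}
Let $\eta$ be small, and let $\rho$ be small depending on $\eta$ and $\varepsilon$.
A maximal steep box $Q$ of height $\tau<\tau_*$ contains at most $\eta^{1/3}|Q|$ bad sites.
\end{lemma}

\begin{proof}
We may assume that $Q$ is regular.
We use its units, and the constants in this proof are absolute.
Every box is at least $\rho^{-\varepsilon}$ cars wide, so rounding a label changes $\gamma$ by less than $\eta$ in the units of that box.

We first quantify the concavity of $\gamma$.
For $a,a'\ge0$ and $0\le u\le1$ with $a^2u\le2a'^2$, put
\[
\Delta(a,a',u)=\gamma(2a'^2,2)-\gamma(a^2u,u)-\gamma(2a'^2-a^2u,2-u).
\]
With $W=2a'-au\ge0$, this equals $2W-2\sqrt{W^2-2u(a-a')^2}$.
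So it vanishes if $a'=0$, and otherwise
\begin{equation}
\label{eq:delta}
\frac{2u(a-a')^2}{W}\le\Delta(a,a',u)\le\frac{4u(a-a')^2}{W}.
\end{equation}

For $z\in Q$, let $X(z)$ be the site reached by the backward path from $z$ after time $2$, and write $z-X(z)=(2a(z)^2,2)$.
The box of height $2\tau$ that contains $Q$ is not steep, so $a(z)\le1$.

Suppose $z$ is bad.
Let $u(z)\tau$ be the largest height $\tau'$ with $K(z,\tau')>64\theta\tau'$, and note that $u(z)\le1$.
The corresponding piece of the backward path has displacement $u(z)\,(y(z),1)$, where $64<y(z)\le128$ by maximality.
Apply~\eqref{eq:regu} to this piece and to the rest of the path down to $X(z)$, and apply~\eqref{eq:regl} to the whole.
We get $\Delta(\sqrt{y(z)},a(z),u(z))\le3\eta$.
By~\eqref{eq:delta} the left side is at least $49u(z)$.
Hence
\begin{equation}
\label{eq:small}
u(z)\le\eta.
\end{equation}

Let $\kappa=\sqrt\eta$.
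For $0\le j\le1/\kappa$, let $B_j$ be the set of bad sites of $Q$ with $j\kappa\le a(z)<(j+1)\kappa$.
Fix $j$ and put $a=j\kappa$.
Partition $\Z^2$ into lines of direction $(a^2,1)$, namely the sets $\{(i+\lfloor a^2\theta t\rfloor,t):t\in\Z\}$ in the original units.

Consider a line that meets $B_j$, and let $z_1$ be its earliest site in $B_j$.
Given $z_r$, at time $t_r$, put $u_r=u(z_r)$.
Let $z_{r+1}$ be the earliest site of $B_j$ on the line with time at least $t_r+u_r$.
This stops at some $z_m$, and the intervals $[t_r,t_r+u_r)$ cover the times of all sites of $B_j$ on the line.

The delay grows too fast along each of these intervals.
Indeed, let $z_r'$ be the site of the line at time $t_r+u_r$.
We use the regular box of height $u_r\tau$ that contains $z_r$.
Comparing both $z_r'$ and $z_r$ with the site $z_r-u_r(y(z_r),1)$ gives
\begin{align*}
H(z_r')-H(z_r)&\ge u_r\bigl[\gamma(y(z_r),2)-\gamma(y(z_r),1)-2\eta\bigr]\\
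&\ge6u_r\ge2au_r+4u_r.
\end{align*}
For $r<m$, we also use the smallest box that contains $z_r$ and has height at least $(t_{r+1}-t_r)\tau$.
It is regular, so
\[
H(z_{r+1})-H(z_r')\ge2a(t_{r+1}-t_r-u_r)-C\eta(t_{r+1}-t_r).
\]
Summing, with $u=t_m-t_1\le1$,
\[
H(z_m)-H(z_1)\ge2au+4\sum_{r<m}u_r-C\eta.
\]

On the other hand, compare both $z_m$ and $z_1$ with $X(z_m)$.
Since $a\le a(z_m)$, the label of $z_1$ is not smaller than that of $X(z_m)$.
So the regularity of $Q$ and~\eqref{eq:delta} give
\[
H(z_m)-H(z_1)\le2au+\Delta(a,a(z_m),u)+C\eta\le2au+\frac{4\kappa}{j+1}+C\eta.
\]
Together with~\eqref{eq:small} for $z_m$, these bounds show that $\sum_{r\le m}u_r\le\kappa/(j+1)+C\eta$.

At most $2\theta\tau$ lines meet $Q$, so $|B_j|\le2|Q|(\kappa/(j+1)+C\eta)$.
The sum over $j$ is at most $C\sqrt\eta\log(1/\eta)|Q|$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:steep}]
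Let $Q$ be a steep box of height $\tau<\tau_*$, and take $z\in Q$ with $K(z,\tau)>\theta\tau$.
Let $z'=z+(-k,t)$ with $0\le k<\theta\tau/2$ and $0\le t<\tau$.
Since backward paths do not cross,
\[
K(z',2\tau)\ge K(z,\tau)-k>\theta\tau/2.
\]
So the tripled box $3Q$ contains at least $|Q|/2$ sites where $M>\theta/4$.

Now fix a box $Q_*$ of height $\tau_*$, and consider the maximal steep boxes strictly contained in it.
Apply Vitali's covering lemma to their triples.
It shows that their total size is at most an absolute constant times the number of sites of $3Q_*$ where $M>\theta/4$.
By Lemma~\ref{lemma:regular} and $\theta T\ge\rho^{-\varepsilon}$, a given site lies in some box that is not regular with probability at most $\rho^{A+1}$.
Counting sites in $Q_*$, and using Lemma~\ref{lemma:bad} and stationarity, we obtain
\[
P(M>64\theta)\le C_0\,\eta^{1/3}P(M>\theta/4)+\rho^{A+1},
\]
where $C_0$ is absolute.

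This holds for every power of two $\theta\in[\theta_0,\rho]$.
It can be iterated at least $\frac\varepsilon6\log(1/\rho)$ times before the threshold reaches $\rho^{2-\varepsilon}$.
It remains to choose $\eta$ so that $(C_0\eta^{1/3})^{\varepsilon/6}\le e^{-A-1}$.
\end{proof}

\section{Stopped cars}
\label{sec:stopped}

Here we prove Theorem~\ref{theo:stopped}.
We work with an equilibrium, and $p$ is fixed.
It is enough to prove the estimates with $\{v_0\le V-k\}$ in place of $\{v_0=V-k\}$, because the exponents for different $k$ are distinct.
The case $k=1$ follows from $d\ge\xi$.

\subsection{Upper bound}

\begin{lemma}
\label{lemma:gaps}
For fixed $m\ge1$ and $B>0$,
\[
P\bigl(g_1,\dots,g_m\le B\log(1/\rho)\bigr)\le\rho^{\,m-o(1)}.
\]
\end{lemma}

\begin{proof}
We use the path-crossing comparison of Cator and Pimentel~\cite{CP15}.
Take $\varepsilon$ small, $A>m$, and $T$ as in Proposition~\ref{prop:steep}.
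Let $n$ be the smallest power of two above $\rho^{2-\varepsilon}T$, so that $n$ is of order $\rho^{-2\varepsilon}$.
All the statements below hold outside an event of probability $C\rho^A$.

By Proposition~\ref{prop:steep}, the backward paths from $(i,T)$, $0\le i<m$, make at most $n$ diagonal steps before time $0$.
By Lemma~\ref{lemma:excess}, every piece of these paths has excess at most $Cn\log T$.

Let $F$ be the Bernoulli model with $\lambda=4\sigma\sqrt{n/T}$.
Its backward path from $(i+1,T)$ makes more than $n$ diagonal steps before time $0$.
Indeed, the row increments of $F$ are at least $-1$, so otherwise~\eqref{eq:supper} would give
\[
F(i+1,T)-F(i+1,0)\le pT+3\sigma\sqrt{nT}.
\]
The left side is binomial with mean $pT+4\sigma\sqrt{nT}$, so this has probability at most $e^{-cn}$.

Hence this path meets the backward path of $h$ from $(i,T)$ at some site $w$.
By~\eqref{eq:lower} and the bound on the excess,
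\begin{equation}
\label{eq:crossing}
\begin{aligned}
F(i+1,T)-F(i,T)&\le S(w,(i+1,T))-S(w,(i,T))\\
&\le h(i+1,T)-h(i,T)+Cn\log T.
\end{aligned}
\end{equation}
If the $m$ gaps at time $T$ are at most $B\log(1/\rho)$, then $m$ independent row increments of $F$ are at most $Cn\log T$.
This has probability at most $(C\lambda n\log T)^m\le\rho^{m(1-3\varepsilon)}$.
\end{proof}

Let $R=\lceil C\log(1/\rho)\rceil$ with $C$ large.
Outside an event of probability $\rho^{V+1}$, each of the cars $-V,\dots,0$ has at least $V$ steps with $\xi=0$ in every $R$ consecutive steps of $[-2VR,0]$.
Assume that this is the case.

Suppose that $v_0(0)\le V-k$ with $k\ge2$.
As long as a car does not brake, $\min\{v,V-1\}$ does not decrease, and it increases at each step with $\xi=0$ until it reaches $V-1$.
So car $0$ has braked during the last $R$ steps, and at the last time $t$ when it did so, $v_0(t)\le V-k$.
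Thus $g_0(t-1)\le V-k+1$, and $v_{-1}(t-1)\le V-(k-1)$ by~\eqref{eq:gap}.

Repeating the argument, we find $k-1$ consecutive gaps, each of which was less than $V$ at some time in $[-2VR,0]$.
A gap changes by at most $V$ per step, so at time $0$ they are all at most $CR$.
Lemma~\ref{lemma:gaps} gives $P(v_0\le V-k)\le\rho^{k-1-o(1)}$.

If $g_0(0)=0$, then $v_{-1}(0)=0$ by~\eqref{eq:gap}, and we find $V$ consecutive small gaps.
So $P(g_0=0)\le\rho^{V-o(1)}$.

\subsection{Lower bound}

We first bring $k$ cars together, whatever the cars ahead of them do.

\begin{lemma}
\label{lemma:compress}
Fix $k\ge2$.
From any configuration with $x_1-x_k\le D$, the probability that $x_1-x_k\le C\log D$ at time $D^2$ is at least $D^{-(k-1)-o(1)}$, as the integer $D$ tends to infinity.
\end{lemma}

\begin{proof}
Let $T=D^2$ and $Y_t=\xi(1,t+1)+\dots+\xi(1,T)$.
Consider the events
\begin{align*}
\mathcal A&=\{S((2,t+1),(k,T))\le Y_t\text{ for all }0\le t<T\},\\
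\mathcal B&=\{S((j,0),(k,T))+D\le Y_0\text{ for all }2\le j\le k\}.
\end{align*}
Follow the backward path from $(k,T)$ until it reaches either a site $(1,t)$ or a site $(j,0)$ with $j\ge2$.
We have $h(1,T)\ge h(1,t)+Y_t$ for all $t$, and $h(j,0)\le h(1,0)+D$.
So on $\mathcal A\cap\mathcal B$, in both cases, $h(k,T)-h(1,T)$ is at most $V$ plus the excess of a piece of this path.
By Lemma~\ref{lemma:excess}, this is at most $C\log D$ outside probability $D^{-k}$.
It remains to estimate $P(\mathcal A\cap\mathcal B)$.

Both events are increasing in the weights of column $1$ and decreasing in the other weights.
By Harris' inequality, $P(\mathcal A\cap\mathcal B)\ge P(\mathcal A)P(\mathcal B)$.
The passage times in $\mathcal B$ are $pT+O(D)$ in probability and are independent of $Y_0$.
So $P(\mathcal B)\ge c$ by the central limit theorem.

Now take the Bernoulli model with $\lambda=1/D$.
With probability at least $\lambda^{k-1}$, its diagonal increments that arrive at $(2,T),\dots,(k,T)$ all vanish.
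In this case
\[
F(1,T)\ge F(k,T)\ge F(1,t)+S((2,t+1),(k,T))\quad\text{for all }t.
\]
The vertical increments of $F$ in column $1$ are independent Bernoulli variables with mean $p+\lambda$, independent of the weights in columns $2,\dots,k$.
So $\mathcal A$ has probability at least $\lambda^{k-1}$ if the mean of the weights in column $1$ is changed to $p+\lambda$.
Since $\lambda^2T=1$, each moment of the corresponding likelihood ratio is bounded uniformly in $D$.
H\"older's inequality gives $P(\mathcal A)\ge\lambda^{k-1+o(1)}$.
\end{proof}

Let $2\le k\le V+1$.
In equilibrium, $x_1-x_k\le2k/\rho$ with probability at least $1/2$.
Apply Lemma~\ref{lemma:compress} twice.
By stationarity, $x_1-x_k\le D:=\lceil C\log\log(1/\rho)\rceil$ at time $0$ with probability at least $\rho^{k-1+o(1)}$.

From such a configuration we prescribe the noise of cars $1,\dots,k$ up to time $t_*+k$, where $t_*$ is a large multiple of $D$.
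This has probability at least $e^{-CD}=\rho^{o(1)}$.
We let car $1$ dawdle at every step, and car $j\ge2$ only at time $t_*+j$.

Call car $j$ \emph{tight} at time $t$ if $v_j(t)=g_j(t-1)$.
In this case $\omega(j,t)=0$ and $g_j(t)=v_{j-1}(t)$, so Lemma~\ref{lemma:lag} gives
\begin{equation}
\label{eq:tight}
v_j(t+1)=(v_{j-1}(t)-\xi(j,t+1))^+.
\end{equation}
In particular, a tight car stays tight until it dawdles.
A car that neither dawdles nor is tight reaches speed $V$ within $V$ steps.
If the car ahead has speed at most $V-1$, the gap then shrinks at every step.

Car $1$ always has speed at most $V-1$.
By induction on $j$, all the cars $2,\dots,k$ are tight by time $CD$, and we take $t_*$ larger than this.
Then~\eqref{eq:tight} gives $v_j(t_*+j)\le V-j$ for $j\le\min\{k,V\}$.
If $k=V+1$, then car $k$ is tight at time $t_*+V$, so its gap equals $v_V(t_*+V)=0$.
By stationarity, this proves the lower bounds in Theorem~\ref{theo:stopped}.

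\section{Scaling limits}

Theorem~\ref{theo:critical} is proved in three steps.

First, we bound the mean growth rate of the delay from above.
Marked sites are rare, but their positions depend on the traffic and they could line up along a backward path.
We exclude this by indexing them by label and delay, instead of label and time.

Second, this bound leaves no room in a concavity inequality, and so it determines the direction of backward paths.
This is what excludes the coexistence of different densities.

Third, knowing the direction, we squeeze the gaps between those of two geometric models.

Theorem~\ref{theo:correlation} and Proposition~\ref{prop:tw} are proved at the end of the section.

\subsection{Growth of the delay}

\begin{lemma}
\label{lemma:growth}
Given a ring, let $\alpha,\beta$ be the parameters of the geometric model with $\beta-\alpha=s$.
If $p$ is small, depending only on $V$, then every ring state satisfies $Ed\le\alpha+V^2p^{2/3}$.
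\end{lemma}

\begin{proof}
We let $T\to\infty$, keeping $p$ and the ring fixed.
The backward path from $(0,T)$ reaches some site $(j,0)$ with $-T\le j\le0$.
Let $\Lambda$ be the number of its sites at positive times where $\ell>0$.
By~\eqref{eq:lpp} and~\eqref{eq:slope},
\[
h(0,T)-h(0,0)\le sj+G((j,0),(0,T))+V\Lambda+O(L).
\]
On $\Z$, the Burke property and the law of large numbers give
\[
G((j,0),(0,T))\le F(0,T)-F(j,0)=\alpha T-sj+o(T)
\]
uniformly in $j$.
Taking equal parameters instead shows that all these passage times are at most $2\sqrt p\,T$.
By Lemma~\ref{lemma:ring}, both bounds hold on the ring with probability tending to one.
The variable $h(0,T)-h(0,0)$ is at most $VT$ and has mean $TEd$.
So it is enough to show that $\Lambda<V(m+1)$ with probability tending to one, where $m=\lceil p^{2/3}T\rceil$.

To a site $(i,t)$ with $b>0$ assign the \emph{level} $h(i,t-1)+b(i,t)$.
It is known at time $t-1$, and it belongs to $(h(i,t-1),h(i,t)]$.
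So each level occurs at most once in each column.
Fix a sequence of $m$ pairs, each made of a label and a level.
Given the past at time $0$, the probability that these pairs belong to marked sites, at strictly increasing positive times, is therefore at most $p^m$.

Suppose $\Lambda\ge V(m+1)$.
Among the sites of the path where $\ell>0$, ordered by time, take those of ranks $2V,3V,\dots,(m+1)V$.
Their labels form a non-decreasing sequence in $[j,0]$.
Their delays form a non-decreasing sequence, and they exceed $h(j,0)$ by at most
\[
2\sqrt p\,T+V^2(m+1)\le D:=\lceil3\sqrt p\,T\rceil.
\]
By Lemma~\ref{lemma:lag}, each of them has a marked site in its column at one of the $V$ preceding times.
The times of these marked sites are positive and strictly increasing.
Each level lies below the corresponding delay, by at most $V^2+1$.

Summing over $j$ and over the possible sequences, we bound the probability of this by
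\[
(T+1)\binom{T+m}{m}\binom{D+m}{m}(V^2+2)^mp^m\le(T+1)(Cp^{1/6})^m.
\]
For small $p$ this tends to zero.
\end{proof}

We now take equilibria satisfying~\eqref{eq:window}, so that $\alpha\sim\varphi\sqrt p$.
By Lemma~\ref{lemma:growth}, \eqref{eq:increments} and $Eg_0\le1/\rho-1$, the mean vertical and diagonal increments of $h$ are at most
\begin{equation}
\label{eq:means}
(\varphi+o(1))\sqrt p\qquad\text{and}\qquad(1/\varphi+o(1))\sqrt p.
\end{equation}

Fix $n$ and let $T=\lfloor n/\sqrt p\rfloor$.
A site is marked with probability $pP(b>0)\le pEd=O(p^{3/2})$, and $\hat\xi\ne\xi$ there with probability $p^2$.
So, with probability tending to one, neither happens anywhere in $[-3T,3T]\times[-V,3T]$.
By Lemma~\ref{lemma:lag},
\begin{equation}
\label{eq:exact}
P\bigl(h\text{ satisfies~\eqref{eq:geo} on }[-3T,3T]\times[1,3T]\bigr)\to1.
\end{equation}

\subsection{Direction of the backward paths}

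Limits are now taken as $p\to0$ and then $n\to\infty$.

In the coordinates $(i,t-i)$, paths go up and to the right.
After scaling by $\sqrt p$, the sites with $\hat\xi>0$ converge to a Poisson process of intensity one.
The longest increasing chain of Poisson points in a rectangle of area $A$ has $(2+o(1))\sqrt A$ points, in probability as $A\to\infty$; see~\cite{AD95}.
Therefore
\begin{equation}
\label{eq:ulam}
\tfrac1n\hat G(z,z+(yT,uT))-2\sqrt{y(u-y)}\to0\quad\text{in probability},
\end{equation}
for $0\le y\le u$.
Passage times are monotone in the rectangle, so this is uniform over pairs of sites in $[-3T,3T]\times[0,3T]$.

\begin{lemma}
\label{lemma:direction}
Let $\theta_\varphi=\varphi^2/(1+\varphi^2)$.
Then $K((0,T),T)/T\to\theta_\varphi$ in probability, and $Ed\sim\varphi\sqrt p$.
The first statement also holds for the backward paths of the geometric model with $\alpha=\varphi\sqrt p$.
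\end{lemma}

\begin{proof}
Write $\Theta=K((0,T),T)/T$ and $f(\theta)=2\sqrt{\theta(1-\theta)}$.
Let $z=(\lfloor\theta_\varphi T\rfloor,2T)$ and
\[
X=\frac{h(z)-h(0,T)}n\ge0.
\]
By~\eqref{eq:means},
\[
EX\le(1-\theta_\varphi)\varphi+\theta_\varphi/\varphi+o(1)=f(\theta_\varphi)+o(1).
\]
Let $w=(-\Theta T,0)$.
On the event in~\eqref{eq:exact}, we have $nX\ge\hat G(w,z)-\hat G(w,(0,T))$.
By~\eqref{eq:ulam}, up to an error that vanishes in probability,
\[
X\ge f(\theta_\varphi)+\Bigl[2f\Bigl(\frac{\Theta+\theta_\varphi}2\Bigr)-f(\Theta)-f(\theta_\varphi)\Bigr].
\]
Since $f$ is strictly concave, the bracket is a continuous non-negative function of $\Theta\in[0,1]$ that vanishes only at $\theta_\varphi$.
As $X\ge0$, the two bounds force $\Theta\to\theta_\varphi$ and $EX\to f(\theta_\varphi)$.
The latter means that both bounds in~\eqref{eq:means} are attained asymptotically.

We have only used~\eqref{eq:means}, \eqref{eq:exact} and monotonicity along paths.
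So the argument applies to the geometric model as well.
\end{proof}

\subsection{Identifying the limits}

\begin{proof}[Proof of Theorem~\ref{theo:critical}]
The mean speed is given by Lemma~\ref{lemma:direction}.

Fix $R>0$ and a small $\varepsilon>0$, and put $m=\lceil R/\sqrt p\rceil$.
Let $F^\pm$ be the geometric models with $\alpha=(\varphi\pm\varepsilon)\sqrt p$, built from the same weights as $h$.
Consider the backward paths from the sites $(i,T)$, $0\le i\le m$.
The paths of each model are ordered, so Lemma~\ref{lemma:direction} at $i=0$ and $i=m$ locates all their endpoints at time $0$.
We have $m/T\to0$ and $\theta_{\varphi-\varepsilon}<\theta_\varphi<\theta_{\varphi+\varepsilon}$.
So, with probability tending to one, the endpoints for $F^+$ have smaller labels than those for $h$, and these have smaller labels than those for $F^-$.

We can now argue as in~\eqref{eq:crossing}, with $\hat G$ in place of $S$.
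By~\eqref{eq:exact} there is no error term.
Writing $\nabla$ for row increments at time $T$, we get
\[
\nabla F^+(i)\le\nabla h(i)\le\nabla F^-(i),\qquad 1\le i\le m,
\]
on an event $\mathcal G$ whose probability tends to one.

The integer $Y=\sum_{i=1}^m(\nabla F^-(i)-\nabla F^+(i))$ has mean at most $C\varepsilon$ and second moment at most $C$, where $C$ depends only on $R$ and $\varphi$.
Hence
\[
P(\mathcal G,\,Y\ge1)\le E[Y\one_{\mathcal G}]\le C\varepsilon+CP(\mathcal G^c)^{1/2}.
\]
On $\mathcal G\cap\{Y=0\}$ the increments $\nabla h$ and $\nabla F^+$ coincide.

Let $F$ be the geometric model with $\alpha=\varphi\sqrt p$.
The laws of $m$ row increments of $F^+$ and of $F$ are within $C\varepsilon$ in total variation.
Now let $\varepsilon\to0$ and use stationarity.
We conclude that the row increments of $h$ and $F$ at time $0$ can be coupled so that they agree on $m$ consecutive cars, with probability tending to one as $p\to0$.

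Since $R$ is arbitrary, \eqref{eq:exact} shows that $h-h(0,0)$ and $F-F(0,0)$ can be coupled to agree on any space-time window of size $O(1/\sqrt p)$, with probability tending to one.
After rescaling, the initial up-steps and down-steps of $F$ and its non-zero weights converge to independent Poisson processes of intensities $1/\varphi$, $\varphi$ and $1$.
Under~\eqref{eq:geo}, up-steps stay in place, down-steps advance one label per unit of time and cancel the up-steps they meet, and each unit weight creates a pair of steps.
So the limit is $\mathfrak h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:correlation}]
We have $x_0-x_k=(V+1)k+h(k,0)-h(0,0)$, and this is increasing in $k$.
We use the coupling with $F$ just obtained.
With probability tending to one, $h(k,0)-h(0,0)$ takes the same value $Z$ for all $k$ with $|k-\rho_cr|\le p^{-1/4}$.
Moreover, $Z$ converges in law to the difference of two independent Poisson variables with means $\rho_cy/\varphi$ and $\rho_cy\varphi$.
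So the probability that $x_0-x_k=r$ for some $k$ is, up to $o(1)$,
\[
P(Z\equiv r\bmod V+1)=\rho_c\sum_{j=0}^{V}e^{-\mathrm i\chi_jr}Ee^{\mathrm i\chi_jZ}.
\]
Finally,
\[
Ee^{\mathrm i\chi Z}\to\exp\bigl\{-\rho_cy(1/\varphi+\varphi)(1-\cos\chi)+\mathrm i\rho_cy(1/\varphi-\varphi)\sin\chi\bigr\},
\]
where $1/\varphi+\varphi=\sqrt{\mu^2+4}$ and $1/\varphi-\varphi=\mu$.
The term $j=0$ cancels $\rho^2$ in the limit.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tw}]
Here $p$ is fixed, $g_1=\infty$ and $h(i,0)=-Vi$.
The backward path from $(n,t)$ ends at a site $(j,0)$ with $1\le j\le n$.
By~\eqref{eq:lower} and Lemma~\ref{lemma:excess}, with probability tending to one,
\[
h(n,t)=\max_{1\le j\le n}S((j,0),(n,t))+O(n\log t).
\]
Pass to the coordinates $(i,t-i)$.
The maximum differs by $O(n)$ from the usual up-right last-passage time $\mathcal T$ across an $n\times t$ rectangle of independent Bernoulli weights.

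For independent, identically distributed weights with mean $p$, variance $\sigma^2$ and all moments finite, and for $n=\lfloor t^a\rfloor$ with $0<a<3/7$, the variable
\[
\frac{\mathcal T-pt-2\sigma\sqrt{nt}}{\sigma\,t^{1/2}n^{-1/6}}
\]
converges to the GUE Tracy--Widom law.
This is a theorem of Bodineau and Martin~\cite{BM05}; see also Baik and Suidan~\cite{BS05}.
The condition $a<3/7$ also gives $n\log t=o(t^{1/2}n^{-1/6})$.
Since $x_n(t)=Vt-(V+1)n-h(n,t)$, the proposition follows.
\end{proof}

\end{document}
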